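# Milner's structural congruence is decidable, and lies in NP ∩ coAM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the standard structural congruence of the π-calculus, with unrestricted replication and restriction, is decidable. It can be decided in time $k!\,n^{O(1)}$ for terms of length $n$ with at most $k$ restrictions each. The problem is known to be at least as hard as graph isomorphism; we show that it lies in NP ∩ coAM.

## 1. Introduction

Terms of the π-calculus are given by

$$P ::= 0 \;\mid\; (P|P) \;\mid\; \nu x\,P \;\mid\; {!P} \;\mid\; \alpha_1.P_1+\dots+\alpha_r.P_r\quad(r\ge1),$$

where each prefix $\alpha_i$ is silent, an output $\bar x\langle\tilde y\rangle$ or an input $x(\tilde y)$. Milner's *structural congruence* $\equiv$ [1, 2] is the least congruence containing renaming of bound names, reordering of summands, the commutative monoid laws for $|$ and $0$, and

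$$\nu x\,0\equiv0,\qquad \nu x\nu y\,P\equiv\nu y\nu x\,P,\qquad \nu x(P|Q)\equiv P|\nu x\,Q\ \ (x\notin\mathrm{fn}\,P),\qquad {!P}\equiv P|{!P}.$$

Reduction is defined modulo $\equiv$, so this relation determines when two terms are the same state. To my knowledge, its decidability has been open since it was introduced.

**Previous results.** Engelfriet and Gelsema proved decidability for two coarser congruences, obtained by adding laws: the extended congruence [3] and the middle congruence [4]. For Milner's own relation they proved decidability for the subclass of replication restricted processes [5] and for the calculus without restriction [6]. Khomenko and Meyer [7] showed that without replication the problem is equivalent to graph isomorphism.

**New result.**

**Theorem 1.** *Let $P,Q$ be arbitrary terms of total length $n$, each with at most $k$ occurrences of $\nu$.*

1. *Whether $P\equiv Q$ can be decided in time $k!\,n^{O(1)}$.*
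2. *The problem belongs to $\mathrm{NP}\cap\mathrm{coAM}$.*

In particular, the restriction-free case takes polynomial time. The general case is not NP-hard unless the polynomial hierarchy collapses [16].

Schmidt-Schauß, Rau and Sabel [8] report that replication "may lead to an EXPSPACE-hard" equivalence problem. Since NP ≠ EXPSPACE, Theorem 1 excludes such a bound for the congruence defined above. I do not analyse their reduction here. The problem is easier than the word problem for commutative semigroups because unfolding never consumes a replication, which permits cancellation (Theorem 5).

**The difficulty.** Write $\bar x$ for $\bar x\langle\rangle.0$. Let $M_i=\nu x(!(\bar x|\bar a)\,|\,\bar x|\cdots|\bar x)$, with $i$ copies of $\bar x$ outside the replication. The $M_i$ are pairwise incongruent, yet $M_1|M_1\equiv M_0|M_2$: both sides unfold to $M_1|M_2|\bar a$. So connected components cannot be compared one at a time.

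Symmetries matter too. If

$$V=\nu x\nu y\big(!(\bar x|\bar x)\;|\;!(\bar y|\bar y)\;|\;!(\bar x|\bar y|\bar a)\;|\;\bar x\big),$$

then $V|\bar a\equiv V$, but only by exchanging $x$ and $y$.

**Method.** Part of our construction loosely echoes the idea behind the acyclic solos of Ehrhard and Laurent [9], who treat replication-free calculi for a different purpose. Inside a flat graphical syntax they recover a forest-like control structure that is stable under rewriting: a name has at most one controlling occurrence, which dominates its other occurrences. They use it to keep identifications acyclic, because identifying something with itself leaves a residue.

Here we construct a canonical control forest that is stable under unfolding (Section 4). We then show that acyclic identifications of its nodes give linear relations with coefficients $0,\pm1$, while self-identifications, as in $V$, add only torsion (Section 6). No theorem of [9] is needed.

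Connected components and linear equations already appear in [3, 5, 6]. Computing with cosets of isomorphisms follows Luks [12], and Section 8 adapts the graph non-isomorphism protocol of [13].

## 2. Diagrams and molecules

**Input parameters.** Rename the $i$-th parameter of every input lying under exactly $d$ prefixes to a reserved symbol $y_{d,i}$. No law moves a subterm across a prefix. Applying this renaming throughout a derivation therefore gives a derivation that never renames input parameters. Conversely, such a derivation is valid in the original calculus.

So we treat the $y_{d,i}$ as constants rather than names, and $\nu$ is the only binder.

**Rank.** Put

$$\mathrm{rk}\,0=0,\quad \mathrm{rk}(P|Q)=\max(\mathrm{rk}\,P,\mathrm{rk}\,Q),\quad \mathrm{rk}(\nu xP)=\mathrm{rk}\,P,$$
$$\mathrm{rk}(!P)=1+\mathrm{rk}\,P,\quad \mathrm{rk}\big(\textstyle\sum\alpha_i.P_i\big)=1+\max_i\mathrm{rk}\,P_i.$$

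Every law preserves rank and free names. Permutations of names preserve $\equiv$.

**Diagrams.** An *atom* is a sum or a replication. Atoms are taken up to reordering summands and replacing immediate subterms by congruent ones.

A *diagram* $\nu X.A$ consists of a finite multiset $A$ of atoms and a set $X\subseteq\mathrm{fn}\,A$, up to renaming of $X$. Each term $P$ has a diagram $[\![P]\!]$: move to the front all restrictions that are not inside an atom, and drop unused restrictions and $0$ components. We write $+$ for parallel composition of diagrams.

Two atom occurrences are adjacent if they share a name of $X$. A *molecule* is a nonempty connected diagram. It is either a single atom with $X=\emptyset$, or a *block*, with $X\ne\emptyset$.

Every diagram is uniquely a sum of molecules. Thus diagrams are the nonnegative vectors in the free abelian group $\mathbb Z\mathcal M$ on the set $\mathcal M$ of molecules. For $S\subseteq\mathcal M$, the *$S$-part* of a vector is its projection to $\mathbb ZS$.

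An *unfolding* $\nu X.A\to\nu(X\cup Y).(A+A')$ chooses an atom of $A$ and a representative $!B$ of it, where $[\![B]\!]=\nu Y.A'$ with $Y$ fresh. An *expansion* is the result of zero or more unfoldings. Two unfoldings of the same diagram commute, since neither removes anything.

**Lemma 2.** *$P\equiv Q$ if and only if $[\![P]\!]$ and $[\![Q]\!]$ have a common expansion.*

*Proof.* Write $P\doteq Q$ for the second condition. It is an equivalence relation because unfoldings commute. It is contained in $\equiv$, because forming a diagram and unfolding it are justified by the laws.

It contains every law and is preserved by $|$ and $\nu$. It is also preserved by replication and sums: $P\doteq Q$ implies $P\equiv Q$, so the resulting atoms are equal. Hence it contains $\equiv$. ∎

We now use $\equiv$ for diagrams as well.

**Steps.** An unfolding of a molecule $m=\nu X.A$ has the form $m\to m'+e$. Here $m'$ is the component containing the old atoms, and $e$ is the sum of the molecules of $[\![B]\!]$ with no free name in $X$. We call this a *step* and write $m\xrightarrow{e}m'$.

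The molecule $m'$ has the same rank and free names as $m$. The molecules of $e$ have smaller rank, and their free names lie in $\mathrm{fn}\,m$. If $m$ is an atom, then $m'=m$. An unfolding of an arbitrary diagram applies a step to one of its molecules.

Write $m\overset{e}{\Rightarrow}m'$ for a possibly empty sequence of steps whose labels add up to $e$. Then $m'+e$ is an expansion of $m$.

A *walk* follows steps in either direction. Its *weight* is the sum of its forward labels minus the sum of its backward labels. Molecules joined by a walk are *similar*, written $m\sim m'$. A *class* is a similarity class, and $[m]$ is the class of $m$. For a union $S$ of classes, define the subgroup

$$R(S)=\big\langle\, m'+e-m \;:\; m\in S,\ m\xrightarrow{e}m'\,\big\rangle\le\mathbb Z\mathcal M .$$

Since labels have smaller rank, we have the following fact.

> **(★)** Let $C_1,\dots,C_j$ be distinct classes of nondecreasing rank, and let $z=z_1+\dots+z_j$ with $z_i\in R(C_i)$. Then $z$ involves no molecule of rank above that of $C_j$. Its $C_j$-part equals that of $z_j$, and the coefficients of this part sum to zero.

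**Lemma 3.**

(a) *If a walk from $m$ to $m'$ has weight $d$, then $m\overset{e}{\Rightarrow}w$ and $m'\overset{f}{\Rightarrow}w$ for some $w,e,f$ with $e-f=d$.*

(b) *Let $C$ be a class, let $m\in C$, and let $z\in R(C)$ have zero $C$-part. Then $m\overset{e}{\Rightarrow}w$ and $m\overset{f}{\Rightarrow}w$ for some $w,e,f$ with $e-f=z$.*

*Proof.* (a) Suppose $m_0\xrightarrow{e}m_1$ and $m_0\xrightarrow{f}m_2$. Performing both unfoldings gives $m_3$ with $m_1\xrightarrow{f}m_3$ and $m_2\xrightarrow{e}m_3$. So a backward step followed by a forward step can be replaced by a forward step followed by a backward step, with the same weight. Repeat until all forward steps come first.

(b) Write $z=\sum_s n_s(m'_s+e_s-m_s)$, so that $\sum_s n_s(m'_s-m_s)=0$. For each $c\in C$ choose a walk from $m$ to $c$, of weight $d(c)$. Then

$$z=\sum_s n_s\big(d(m_s)+e_s-d(m'_s)\big).$$

Each bracket is the weight of a closed walk at $m$, and hence so is $z$. Apply (a). ∎

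## 3. Congruence is a linear condition

A set of molecules is *closed* if it is a union of classes and contains the molecules of $e$ whenever it contains the source of a step labelled $e$. Let $\mathrm{cl}\,p$ be the least closed set containing the molecules of $p$. We use the same notation for sets of molecules.

**Lemma 4.**

(a) *We have $\mathrm{cl}(p+q)=\mathrm{cl}\,p\cup\mathrm{cl}\,q$. Similar molecules have the same closure. Members of $\mathrm{cl}\,m\setminus[m]$ have smaller rank than $m$, and their free names lie in $\mathrm{fn}\,m$.*

(b) *A molecule lies in $\mathrm{cl}\,p$ if and only if it is similar to a molecule of some expansion of $p$.*

(c) *If $S$ is closed and $U\subseteq S$ meets every class of $S$, then $\mathbb ZS=\mathbb ZU+R(S)$.*

*Proof.* Part (a) follows from the definitions.

For (b), the set described is contained in $\mathrm{cl}\,p$, so it suffices to show that it is closed. Suppose $m\xrightarrow{e}m'$ and $m\sim c$, where $c$ occurs in an expansion of $p$. By Lemma 3(a), steps lead from both $m$ and $c$ to some $w$. By commutation, $w$ has a step labelled $e$. So $e$ occurs in an expansion of $p$.

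For (c), let $m\sim u\in U$. Modulo $R(S)$, the vector $m-u$ equals the weight of a walk, which is a combination of members of $S$ of smaller rank. Use induction on rank. ∎

**Theorem 5.** *$p\equiv q$ if and only if $\mathrm{cl}\,p=\mathrm{cl}\,q$ and $p-q\in R(\mathrm{cl}\,p)$.*

*Proof.* An unfolding preserves the closure $S$ and changes the vector by an element of $R(S)$. This proves necessity.

Conversely, let $\mathrm{cl}\,p=\mathrm{cl}\,q=S$ and $p-q\in R(C_1)+\dots+R(C_j)$, where the $C_i\subseteq S$ are distinct classes of nondecreasing rank. We use induction on $j$. If $j=0$, then $p=q$.

Otherwise put $C=C_j$. By (★), $p$ and $q$ have the same part $t$ of rank above that of $C$. They also have the same number of molecules in $C$.

If that number is zero, then $C\subseteq\mathrm{cl}\,t$ by Lemma 4(a). By Lemma 4(b), we can expand $t$ identically in $p$ and $q$ so that a member of $C$ appears. This leaves $p-q$ unchanged, so we may assume that the number is positive.

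Pair the molecules of $p$ in $C$ with those of $q$, and use Lemma 3(a) to expand each pair to a common molecule. This changes $p-q$ by an element of $R(C)$. The $C$-parts of $p$ and $q$ are now equal, and contain some molecule $m$.

Write $p-q=z+z'$ with $z\in R(C)$ and $z'\in\sum_{i<j}R(C_i)$. By (★), $z$ has zero $C$-part. Take $w,e,f$ from Lemma 3(b). Expand one copy of $m$ to $w+f$ in $p$, and one copy to $w+e$ in $q$. The new difference is $p-q+f-e=z'$, so the induction hypothesis applies. ∎

A class may be infinite, and atoms were defined using $\equiv$ itself. It remains to make this criterion effective.

## 4. The control forest

Let $m=\nu X.A$ be a block of rank $r$. Its *core* $K$ is the set of names in $X$ that occur free in an atom of $A$ of rank $r$. Its *body* is $p=\nu(X\setminus K).A$. By connectedness, every atom of $A$ contains a name of $X$, so $K\neq\emptyset$.

From now on, writing a block as $\nu K.p$ means that $K$ is its core and $p$ its body. This presentation is unique up to renaming $K$. Relative to $K$, a molecule is *inner* if it has a free name in $K$, and *outer* otherwise. Let $\mathrm{Out}\,p$ be the set of outer molecules of $\mathrm{cl}\,p$.

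**Lemma 6.** *Let $m=\nu K.p$ be a block of rank $r$.*

(a) *Every molecule of $p$ is inner, and is an atom or a block of rank less than $r$.*

(b) *The steps from $m$ are exactly the steps $m\xrightarrow{e}\nu K.p'$, where $p\to p'+e$ is an unfolding split into its inner part $p'$ and its outer part $e$. In particular, steps preserve the core.*

(c) *We have $\mathrm{cl}\,m=[m]\cup\mathrm{Out}\,p$. The set $\mathrm{Out}\,p$ is closed, and its members have rank less than $r$.*

*Proof.* (a) The first claim follows from connectedness. An atom of rank $r$ has no free name in $X\setminus K$, so it is a molecule of $p$ by itself.

(b) The diagrams $m$ and $p$ have the same atoms, and hence corresponding unfoldings. Consider a molecule of the added copy.

- If it has a free name in $X\setminus K$, it joins an existing inner molecule of $p$.
- If it has none there but has one in $K$, it is a new inner molecule.
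- Otherwise it is outer, and belongs to the label of the step.

All new atoms have rank less than $r$, so the core is unchanged.

(c) Similarity preserves free names, and outer molecules unfold to outer molecules. Thus $\mathrm{Out}\,p$ is closed. By (b) and induction, the expansions of $m$ are the diagrams $\nu K.p'+e$, where $p'+e$ is an expansion of $p$ split into inner and outer parts. Moreover $\nu K.p'\sim m$. Lemma 4(b) now gives the formula.

An outer molecule is not similar to any molecule of $p$, so Lemma 4(a) gives the rank bound. ∎

Let $\nu K.p$ and $\nu K.q$ be blocks written with the same core. Their bodies *agree*, written $p\simeq q$, if $\mathrm{cl}\,p=\mathrm{cl}\,q$ and

$$p-q-\delta\in R(\mathrm{cl}\,q)\quad\text{for some }\delta\in\mathbb Z\,\mathrm{Out}\,q .$$

Such a $\delta$ is an *offset* of $p\simeq q$. Agreement is an equivalence relation. It is preserved when a permutation of names is applied to $K$, $p$ and $q$ together.

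**Lemma 7.** *Let $u=\nu K.p$ and $v=\nu K.q$ be blocks.*

(a) *If $p\simeq q$ with offset $\delta$, then $u\sim v$ and $u-v-\delta\in R(\mathrm{cl}\,v)$.*

(b) *If $u\overset{e}{\Rightarrow}w$ and $v\overset{f}{\Rightarrow}w$, then $\pi p\simeq q$ with offset $e-f$ for some $\pi\in\mathrm{Sym}(K)$. In particular, $u\sim v$ implies $\pi p\simeq q$ for some such $\pi$.*

(c) *The set $H_v=\{\pi\in\mathrm{Sym}(K):\pi q\simeq q\}$ is a group. Taking offsets defines a homomorphism*

$$H_v\longrightarrow \mathbb Z\,\mathrm{Out}\,q\,\big/\,\big(R(\mathrm{cl}\,q)\cap\mathbb Z\,\mathrm{Out}\,q\big).$$

*Proof.* (a) Write $\delta=e-f$, where $e,f$ are nonnegative vectors over $\mathrm{Out}\,q$. Theorem 5 gives $p+f\equiv q+e$. Restricting the names of $K$ gives $u+f\equiv v+e$.

Since $\mathrm{cl}(v+e)=\mathrm{cl}\,v$, Theorem 5 gives $u\in\mathrm{cl}\,v$ and $u-v-\delta\in R(\mathrm{cl}\,v)$. The ranks of $u$ and $v$ are equal because $\mathrm{cl}\,p=\mathrm{cl}\,q$. Hence $u\sim v$.

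(b) By Lemma 6(b), $p$ expands to $p'+e$ and $q$ expands to $q'+f$, with $\nu K.p'=w=\nu K.q'$. So $q'=\pi p'$ for some $\pi\in\mathrm{Sym}(K)$.

The molecules of $e$ lie in $\mathrm{cl}\,u\setminus[u]=\mathrm{cl}\,w\setminus[w]=\mathrm{Out}\,p'$. Therefore $\mathrm{cl}\,p=\mathrm{cl}\,p'$, and likewise $\mathrm{cl}\,q=\mathrm{cl}\,q'$. This gives $\mathrm{cl}(\pi p)=\mathrm{cl}\,q$.

Since $\pi$ fixes outer molecules, both $\pi p-q'-e$ and $q-q'-f$ lie in $R(\mathrm{cl}\,q)$. Subtract them.

(c) The group property follows from the properties of agreement stated above. Each $\pi\in H_v$ preserves $R(\mathrm{cl}\,q)$ and fixes outer molecules. The identity $\pi\rho q-q=\pi(\rho q-q)+(\pi q-q)$ then shows that offsets add. ∎

**The forest of a term.** It has one tree for each molecule of the term, built recursively using the atoms as they are written.

- A block node $v$ carries its core $K_v$. Its children are the roots of the forest $p_v$ of its body.
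- For a replication node $v={!B}$, the children are the roots of the forest $p_v$ of $B$.
- A sum node has, for each summand, its prefix and the forest of its continuation.

Each restricted name that is used has exactly one owning block, and all its occurrences lie below that block. Each block accounts for at least one $\nu$, so the number of nodes is at most the length of the term. Building the forest requires only ranks, free names and connected components, so it takes polynomial time.

A node denotes a molecule, and a forest denotes the sum of its roots. We use the same letters for nodes, forests and what they denote. By Lemma 6(a), a block lying strictly below another block has smaller rank.

Define sets of nodes by $\mathrm{Gen}\,v=\{v\}\cup\mathrm{Em}\,v$ and $\mathrm{Gen}\,p=\bigcup_{c\text{ root of }p}\mathrm{Gen}\,c$, where

$$\mathrm{Em}\,v=\begin{cases}\emptyset&\text{if $v$ is a sum,}\\ \mathrm{Gen}\,p_v&\text{if $v$ is a replication,}\\ \{c\in\mathrm{Gen}\,p_v:\ \mathrm{fn}\,c\cap K_v=\emptyset\}&\text{if $v$ is a block.}\end{cases}$$

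A set $U$ of nodes is *full* if $\mathrm{Gen}\,v\subseteq U$ for all $v\in U$.

**Lemma 8.** *The set $\mathrm{Gen}\,p$ is full, lies in $\mathrm{cl}\,p$, and meets every class of $\mathrm{cl}\,p$. For a block $v$, the same holds for $\mathrm{Em}\,v$ and $\mathrm{Out}\,p_v$.*

*Proof.* Use induction on height. The closure of a sum is a singleton. Congruent diagrams have equal closures, so $\mathrm{cl}(!B)=\{!B\}\cup\mathrm{cl}[\![B]\!]$. For blocks, use Lemma 6(c). ∎

## 5. Generating all relations

For a full set $U$, let $\Lambda(U)\le\mathbb Z^U$ be the lattice of combinations of nodes whose value in $\mathbb Z\mathcal M$ lies in $R(\mathrm{cl}\,U)$. Distinct nodes are distinct coordinates, even when they denote the same molecule. If $U\subseteq U'$, then $\Lambda(U)\subseteq\Lambda(U')$.

For a block $v$, put

$$L_v=\Lambda(\mathrm{Gen}\,p_v)\cap\mathbb Z^{\mathrm{Em}\,v}.$$

By Lemmas 4(c) and 8, every agreement $p\simeq p_v$ has an offset in $\mathbb Z^{\mathrm{Em}\,v}$. These offsets form a coset of $L_v$. From now on we choose offsets in this coset.

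**Proposition 9.** *For a full set $U$, the following vectors generate $\Lambda(U)$, whatever choices are made.*

- **(G1)** *The vector $p_v$, for each replication $v\in U$.*
- **(G2)** *One vector for each pair of distinct similar nodes $u,v\in U$. For atoms it is $u-v$. For blocks it is $u-v-\delta$, where $u=\nu K_v.p$ and $\delta$ is an offset of $p\simeq p_v$.*
- **(G3)** *Generators of $L_v$, for each block $v\in U$.*
- **(G4)** *An offset of $\pi p_v\simeq p_v$, for each block $v\in U$ and each $\pi$ in a generating set of $H_v$.*

*Proof.* Each listed vector has its value in $R(\mathrm{cl}\,v)$. For blocks this is Lemma 7(a), applied with $u=v$ in cases (G3) and (G4).

List all classes $C_1,C_2,\dots$ of $\mathrm{cl}\,U$ by nondecreasing rank. Each meets $U$, by Lemma 8. Put $R_j=R(C_1)+\dots+R(C_j)$. We prove by induction on $j$ that $z\in\mathbb Z^U$ is generated whenever it is supported on nodes in $C_1\cup\dots\cup C_j$ and its value lies in $R_j$. The case $j=0$ is trivial.

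Let $C=C_j$, and choose a node $v\in U$ in $C$. By (★), the coefficients of $z$ at nodes in $C$ sum to zero. Subtracting vectors (G2) makes them all zero. The value of $z$ is now $z_C+z'$, where $z'\in R_{j-1}$, and $z_C\in R(C)$ has zero $C$-part. There are three cases.

- If $v$ is a sum, then $z_C=0$.
- If $v={!B}$, then $z_C$ is a combination of diagrams $[\![B']\!]$ with $B'\equiv B$. Each equals $p_v$ modulo $R(\mathrm{cl}\,p_v)\subseteq R_{j-1}$.
- If $v$ is a block, Lemmas 3(b) and 7(b) show that $z_C$ is an offset of $\pi p_v\simeq p_v$ for some $\pi\in H_v$. Modulo $R(\mathrm{Out}\,p_v)\subseteq R_{j-1}$, it equals an offset in $\mathbb Z^{\mathrm{Em}\,v}$. By Lemma 7(c), that offset is a combination of vectors (G3) and (G4).

In each case, subtracting listed vectors supported on nodes of smaller rank brings the value into $R_{j-1}$. The induction hypothesis applies. ∎

## 6. Acyclic identifications keep coefficients small

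Proposition 9 computes lattices from lattices lower in the forest. A naive estimate lets bit lengths grow by a polynomial factor at each level. The next proposition gives a single polynomial bound.

**Proposition 10.** *If a forest $p$ has at most $n$ nodes, then $\Lambda(\mathrm{Gen}\,p)$ is generated by vectors with entries of absolute value at most $n^2\,n!$.*

*Proof.* Put $U=\mathrm{Gen}\,p$. Rename the cores so that they are pairwise disjoint and disjoint from $\mathrm{fn}\,p$.

*Step 1: identify each block with one representative.* We construct full sets $U=U_0\subseteq U_1\subseteq\cdots$ by *opening* blocks. Throughout, every free name of a node in $U_i$ is free in $p$ or belongs to the core of an opened block. The cores of unopened blocks are disjoint from all these names.

Choose an unopened block $v\in U_i$, and rename its core to a fresh set $K$. For every other node $u\in U_i$ similar to $v$, rename its core to the same set $K$ so that $p_u\simeq p_v$. This is possible by Lemma 7(b).

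These blocks have equal rank, so none lies below another. By the invariant, the renamings do not change the molecule denoted by any node of $U_i$. Declare all these blocks opened, and add their sets $\mathrm{Gen}\,p_u$ to form $U_{i+1}$. The invariant persists, and $\mathrm{cl}\,U_{i+1}=\mathrm{cl}\,U_i\cup\mathrm{cl}\,p_v$.

The outer nodes of $\mathrm{Gen}\,p_u$ were already in $U_i$. Thus every new node has a free name in $K$, and is similar to no old node.

We claim that

$$\Lambda(U_{i+1})\cap\mathbb Z^{U_i}=\Lambda(U_i).$$

Let a vector on the left have value $z_1+z_2$, with $z_1\in R(\mathrm{cl}\,U_i)$ and $z_2\in R(\mathrm{cl}\,p_v)$. No molecule of $\mathrm{cl}\,U_i$ has a free name in $K$, so $z_2\in\mathbb Z\,\mathrm{Out}\,p_v$. Hence $z_2$ is an offset of $p_v\simeq p_v$. Lemma 7(a) gives $z_2\in R(\mathrm{cl}\,v)\subseteq R(\mathrm{cl}\,U_i)$, proving the claim.

Each node is opened at most once. The construction therefore ends with a full set $W$ of at most $n$ nodes such that:

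- $\Lambda(W)\cap\mathbb Z^U=\Lambda(U)$;
- $\mathrm{Gen}\,p_v\subseteq W$ for every block $v\in W$;
- similar blocks $u,v\in W$ were opened together, so $K_u=K_v$ and $p_u\simeq p_v$.

*Step 2: self-identifications add only torsion.* Let $E\le\mathbb Z^W$ be generated by:

- $p_v$, for replications $v\in W$;
- $u-v$, for nodes of $W$ denoting the same atom;
- $(u-p_u)-(v-p_v)$, for similar blocks of $W$.

These vectors have entries in $\{0,\pm1\}$, and they lie in $\Lambda(W)$. For the last kind, take an offset $\delta$ of $p_u\simeq p_v$ and subtract $p_u-p_v-\delta$ from $u-v-\delta$.

We show that $\Lambda(W')\subseteq\mathbb QE$ for every full $W'\subseteq W$, by induction on the greatest height of a node of $W'$. It suffices to check the generators in Proposition 9.

Vectors (G1), and vectors (G2) for atoms, belong to $E$. For blocks, choose (G2) from the agreement $p_u\simeq p_v$. Then

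$$u-v-\delta=\big((u-p_u)-(v-p_v)\big)+(p_u-p_v-\delta).$$

The first summand lies in $E$. The second lies in $\Lambda(\mathrm{Gen}\,p_u\cup\mathrm{Gen}\,p_v)$, to which the induction hypothesis applies.

The induction hypothesis also covers (G3). Finally, if $\delta$ is a vector (G4), then $|H_v|\,\delta\in L_v$ by Lemma 7(c), so $\delta\in\mathbb QE$.

Thus $E\subseteq\Lambda(W)\subseteq\mathbb QE$. By Step 1, $E\cap\mathbb Z^U$ is contained in $\Lambda(U)$ and has the same rational span.

*Step 3: the bound.* Choose a basis $b_1,\dots,b_s$ of $\mathbb QE$ among the generators of $E$, so $s\le n$. The condition that $\sum\lambda_ib_i$ vanish outside $U$ is a homogeneous system with coefficients $0,\pm1$. By Cramer's rule, its rational solution space has a basis of integer vectors with entries bounded by $n!$.

We obtain vectors $c_1,\dots,c_t\in\Lambda(U)$, with $t\le n$, that span $\mathbb Q\Lambda(U)$ and have entries bounded by $n\cdot n!$. Every vector of $\Lambda(U)$ is an integer combination of them plus a vector $\sum\theta_ic_i\in\Lambda(U)$ with $0\le\theta_i<1$. This last vector has entries bounded by $n^2\,n!$. ∎

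## 7. The algorithm

We use two standard collections of polynomial-time algorithms.

**Integer linear algebra** [10]. One can solve linear Diophantine systems, and compute sums, intersections, preimages and Hermite normal forms of lattices. The Hermite form determines a canonical representative of each coset, computable from any member.

**Permutation groups** [11]. Given generators, one can test membership, compute pointwise stabilizers, and reduce to polynomially many generators. In a coset, one can find the lexicographically least element, and an element with prescribed values on a given set of points if there is one.

Build the forests of $P$ and $Q$, with pairwise disjoint cores that avoid the free names of both terms. Let $N$ be the union of the cores and let $\Gamma=\mathrm{Sym}(N)$. For nodes $u,v$ define

$$\mathrm{Iso}(u,v)=\begin{cases}\{\sigma\in\Gamma:\sigma u=v\text{ as atoms}\}&\text{for two atoms,}\\ \{\sigma\in\Gamma:\sigma K_u=K_v,\ \sigma p_u\simeq p_v\}&\text{for two blocks,}\\ \emptyset&\text{otherwise.}\end{cases}$$

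These sets are compatible with composition and inverses. So $G_v=\mathrm{Iso}(v,v)$ is a group, and $\mathrm{Iso}(u,v)$ is empty or a coset $G_v\sigma$. For a block, $H_v$ is the restriction to $K_v$ of the pointwise stabilizer of $\mathrm{fn}\,v$ in $G_v$.

**Lemma 11.** *For $\tau\in\Gamma$, we have $\tau u\sim v$ if and only if some $\sigma\in\mathrm{Iso}(u,v)$ coincides with $\tau$ on $\mathrm{fn}\,u$.*

*Proof.* An atom is similar only to itself, so consider blocks. Given $\sigma$, we have $\tau u=\sigma u\sim v$ by Lemma 7(a).

Conversely, let $\tau u\sim v$. Then $\tau(\mathrm{fn}\,u)=\mathrm{fn}\,v$ and $|K_u|=|K_v|$. Choose $\rho\in\Gamma$ that coincides with $\tau$ on $\mathrm{fn}\,u$ and maps $K_u$ to $K_v$. Lemma 7(b) gives $\pi\in\mathrm{Sym}(K_v)$ with $\pi\rho p_u\simeq p_v$. Take $\sigma=\pi\rho$. ∎

The *table* lists generators for each $G_v$. For each pair $u\ne v$, it lists an element of $\mathrm{Iso}(u,v)$ or the mark "empty". We fill it in stages: stage $h$ treats the pairs whose greater height is $h$.

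At the start of stage $h$, assume that we have the table and the vectors (G1)–(G4) for all nodes of height less than $h$. For these nodes, Lemma 11 decides similarity under any permutation, and Proposition 9 gives the lattice of any full set. We use two mutually recursive procedures.

**Compare$(\sigma,p,q)$** takes forests whose nodes have height less than $h$. It fails if $\mathrm{cl}(\sigma p)\ne\mathrm{cl}\,q$. Otherwise it returns $y\in\mathbb Z^{\mathrm{Gen}\,q}$ with $\sigma p-q-y\in R(\mathrm{cl}\,q)$.

1. For each root $c$ of $p$, find $c'\in\mathrm{Gen}\,q$ with $\sigma c\sim c'$. Check symmetrically that each root of $q$ is similar to a member of $\sigma\,\mathrm{Gen}\,p$. By Lemma 8, these searches succeed exactly when the closures are equal.
2. If $c$ is an atom, put $y_c=c'$. Otherwise find $\sigma_c\in\mathrm{Iso}(c,c')$ coinciding with $\sigma$ on $\mathrm{fn}\,c$, and put $y_c=c'+\mathrm{Offset}(\sigma_c,c,c')$. By Lemma 7(a), $\sigma c-y_c\in R(\mathrm{cl}\,q)$.
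3. Return $\sum_c y_c-q$.

**Offset$(\sigma,u,v)$** takes blocks of height at most $h$. It fails if $\sigma\notin\mathrm{Iso}(u,v)$. Otherwise it returns an offset of $\sigma p_u\simeq p_v$.

1. Check that $\sigma K_u=K_v$, and compute $y=\mathrm{Compare}(\sigma,p_u,p_v)$.
2. Find $\delta\in\mathbb Z^{\mathrm{Em}\,v}$ with $y-\delta\in\Lambda(\mathrm{Gen}\,p_v)$, failing if there is none.
3. Return the canonical representative of $\delta+L_v$.

Both specifications follow by induction on height. By Theorem 5,

$$\sigma p\equiv q\iff\mathrm{Compare}(\sigma,p,q)\text{ succeeds and returns a member of }\Lambda(\mathrm{Gen}\,q).\tag{1}$$

We can now test whether $\sigma\in\mathrm{Iso}(u,v)$ at stage $h$. For blocks, call Offset. For replications, apply (1) to $p_u$ and $p_v$. For sums, look for a perfect matching between the summands of $\sigma u$ and those of $v$, requiring equal prefixes and congruent continuations.

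Once the table entries of stage $h$ are known, Lemma 11 and Offset give the new vectors (G2). Pointwise stabilizers and Offset give (G4). Vectors (G1) are explicit, and (G3) is a lattice intersection. After the last stage, (1) with $\sigma=\mathrm{id}$ decides $P\equiv Q$.

**Lemma 12.** *Given correct table entries, each membership test and all the computations just described take time bounded by one polynomial in $n$.*

*Proof.* Keep all lattices in Hermite form. By Proposition 10, each $\Lambda(\mathrm{Gen}\,p)$ has generators of polynomial bit length. Polynomially many suffice: after choosing a maximal independent subset, each further generator that is needed at least halves the index. So these lattices, and the lattices $L_v$, have Hermite forms of polynomial size.

For $\sigma\in\mathrm{Iso}(u,v)$, the offsets are the solutions $\delta\in\mathbb Z^{\mathrm{Em}\,v}$ of

$$\sigma p_u-p_v-\delta\in\Lambda\big(\mathrm{Gen}(\sigma p_u+p_v)\big).$$

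The forest on the right is a disjoint union with at most $2n$ nodes. By Proposition 10, this is a Diophantine system of polynomial size, so it has a solution of polynomial size. The canonical representative can be computed from that solution, so it too has polynomial size.

None of these bounds depends on the stage. Finally, a call of Offset on $u$ makes at most one recursive call for each child of $u$. It therefore makes at most $n$ calls in total, each with polynomial work. ∎

**Proof of Theorem 1(1).** Let $N_v=(N\cap\mathrm{fn}\,v)\cup K_v$, with $K_v=\emptyset$ for atoms. Then $|N_v|\le k$. Membership of $\sigma$ in $\mathrm{Iso}(u,v)$ depends only on its restriction to $N_u$, which must be a bijection onto $N_v$.

Test one extension of each of these at most $k!$ bijections. For $u=v$, the successful extensions together with $\mathrm{Sym}(N\setminus N_v)$ generate $G_v$; reduce them to polynomially many generators. This fills the table and decides $P\equiv Q$ in time $k!\,n^{O(1)}$. ∎

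**Membership in NP.** The certificate is a table. The verifier runs the stages, checking each listed permutation with the membership test of its stage. It rejects if a check or a required computation fails, or if the time bound of Lemma 12 is exceeded. It accepts if the final test (1) succeeds. If $P\equiv Q$, the correct table is accepted.

A dishonest table may list too few generators, or wrongly mark a set empty. Nevertheless, induction on the stage shows that:

- every listed permutation that passes its test belongs to the corresponding set $\mathrm{Iso}(u,v)$;
- every computed lattice is a sublattice of the true one;
- every value returned by Compare or Offset satisfies its specification.

Indeed, each of these conclusions is drawn only from finding a permutation in a computed coset or a vector in a computed lattice. None is drawn from absence. So acceptance implies $P\equiv Q$. ∎

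## 8. Non-congruence is in AM

We first encode a permuted node so that the code reveals exactly its equivalence class under the sets $\mathrm{Iso}$.

**Lemma 13.** *Given the correct table below stage $h$, one can compute in polynomial time a string $\mathrm{code}_h(\sigma,u)$, for $\sigma\in\Gamma$ and $u$ of height at most $h$, such that*

$$\mathrm{code}_h(\sigma,u)=\mathrm{code}_h(\tau,v)\iff\tau^{-1}\sigma\in\mathrm{Iso}(u,v).$$

*Proof.* An *item* is a pair $(c,\rho)$, where $c$ has height less than $h$ and $\rho\in\Gamma$. It denotes the molecule $\rho c$. Order items lexicographically.

Fix an item $(d,\sigma)$ and a node $c$ of height less than $h$. By Lemma 11, the set $\{\rho:\rho c\sim\sigma d\}$ is empty if $\mathrm{Iso}(c,d)$ is empty. Otherwise it is the coset

$$\sigma\rho_0\,\langle G_c,\ \mathrm{Sym}(N\setminus\mathrm{fn}\,c)\rangle,\qquad\rho_0\in\mathrm{Iso}(c,d).$$

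So we can compute the least item similar to any given item.

Let $p$ be a forest whose nodes have height less than $h$. Using $\sigma\,\mathrm{Gen}\,p$, compute the least items $m_1<\dots<m_t$ of the classes of $\mathrm{cl}(\sigma p)$. Put

$$A=\Big\{a\in\mathbb Z^t:\ \sigma p-\sum a_im_i\in R(\mathrm{cl}(\sigma p))\Big\}.$$

By Lemma 4(c), $A$ is nonempty, so it is a coset of a lattice. To compute it, express each $\sigma^{-1}m_i$ as a vector $y_i\in\mathbb Z^{\mathrm{Gen}\,p}$, as in step 2 of Compare. Then solve $p-\sum a_iy_i\in\Lambda(\mathrm{Gen}\,p)$. Record $A$ by its Hermite form and canonical representative.

The list $m_1,\dots,m_t$ depends only on the closure of $\sigma p$, and determines it. By Theorem 5, the data $(m_1,\dots,m_t;A)$ are therefore a complete invariant of $\sigma p$ modulo $\equiv$.

The code of $(\sigma,u)$ records the kind of the node and the following data.

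- For a replication, it records the invariant of $\sigma p_u$.
- For a sum, it records the sorted list of pairs consisting of a permuted prefix and the invariant of its permuted continuation.
- For a block, it records $\sigma K_u$ and the invariant of $\sigma p_u$, with $A$ enlarged by all integer combinations of the unit vectors of the outer $m_i$.

In the last case, Lemma 4(c) shows that the enlarged coset describes $\sigma p_u$ modulo $R(\mathrm{cl}(\sigma p_u))+\mathbb Z\,\mathrm{Out}(\sigma p_u)$. The data are thus a complete invariant for agreement. ∎

**The protocol.** To prove $P\not\equiv Q$, the prover sends a table. The verifier checks it as in Section 7, and rejects if the final test (1) succeeds. Let $G'_v\le G_v$ be the group generated by the entry for $v$. The verifier then sends the following challenges in parallel, with independent private coins.

- For each node $v$, of height $h$, it chooses $\sigma\in\Gamma$ uniformly and sends $\mathrm{code}_h(\sigma,v)$. The prover must return a member of $\sigma G'_v$.
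- For each pair $u,v$ of stage $h$ marked "empty", it chooses $w\in\{u,v\}$ and $\sigma\in\Gamma$ uniformly and sends $\mathrm{code}_h(\sigma,w)$. The prover must return $w$.

The verifier accepts if all answers are correct. It rejects if a code computation fails or exceeds its polynomial time bound.

If $P\not\equiv Q$, the prover sends the correct table. By Lemma 13, it can answer every challenge.

If $P\equiv Q$, a correct table is rejected. Consider an incorrect table that passes the checks, and let $h$ be its first incorrect stage. The codes of stage $h$ use only earlier stages, so they are correct. There are two possibilities.

- Some $G'_v$ at this stage is a proper subgroup of $G_v$. Given its code, $\sigma$ is uniform in a left coset of $G_v$. The prover succeeds with probability at most $|G'_v|/|G_v|\le\frac12$.
- Some pair marked "empty" has an element $\rho\in\mathrm{Iso}(u,v)$. Then $\mathrm{code}_h(\sigma\rho,u)=\mathrm{code}_h(\sigma,v)$ for all $\sigma$. The challenge is independent of $w$, and the prover succeeds with probability at most $\frac12$.

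Issuing each challenge twice reduces the error to at most $\frac14$. A private-coin interactive proof with a constant number of rounds can be converted to an AM protocol [14, 15]. Hence non-congruence is in AM, which completes the proof of Theorem 1. ∎

Whether the full problem reduces to graph isomorphism in polynomial time remains open.
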